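\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,hyperref}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GG}{\mathbf G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
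\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\title{Integral Coadjoint Orbits and the Cuspidal Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an orbit formula for the cusp forms of a single discrete series
type on a congruence quotient of a semisimple group, in arbitrary rational
rank. The trace of a Hecke operator in weight $\lambda$ equals, up to
$O(|\lambda|^{-\infty})$, a weighted number of integral elliptic coadjoint
orbits close to the orbit of $\lambda$. No separate cusp terms occur.
A Callias argument shows that the equivariant cuspidal index of a finite
quotient is a quasi-polynomial in $\lambda$, so in that case the orbits
determine the index exactly. As applications, we obtain a scaling law
relating level and weight, and the complete asymptotic expansion of the
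smoothed number of integral elliptic orbits. The secondary terms of this
expansion are the cusp corrections in the dimension formula.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11F72; Secondary 58J20, 22E40, 11F46, 11E41.

\medskip
\noindent\textbf{Keywords.}
Discrete series multiplicities, orbit method, Hecke operators,
Callias-type operators, class numbers.

\section*{Introduction}

Let $\GG$ be a simply connected semisimple group over $\Q$ such that
$G=\GG(\R)$ has a compact Cartan subgroup $T$, and let $\Gamma$ be a
congruence subgroup. For the discrete series representation $\pi_\lambda$
with Harish-Chandra parameter $\lambda$, the multiplicity space
\[
 \cS_\lambda(\Gamma)=\Hom_G\bigl(\pi_\lambda,L^2(\Gamma\backslash G)\bigr)
\]
is a finite-dimensional space of cusp forms. Hilbert and Siegel cusp forms
are the basic examples. If $\Gamma$ is torsion-free and cocompact and
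$\lambda$ is sufficiently regular, its dimension is the covolume times the
formal degree \cite{Langlands,HP}. In the noncompact case every stratum at
infinity may add a correction. Our aim is to express the whole dimension,
and the traces of Hecke operators, by one count of lattice points in the
dual Lie algebra.

The starting point is the work of Wang and Wu \cite{WW}, which follows an
unpublished approach of Kasparov. They use a Callias operator to compute
an alternating sum of spaces of Hilbert cusp forms as a representation of
a finite quotient of the modular group. The cusp corrections cancel in
that sum. We treat each space separately, for every $\GG$ as above.

Individual multiplicities have been computed by index theory in real rank
one \cite{BM} and on Hermitian quotients \cite{Stern}; for recent work in
real rank one see \cite{GHW,Song}. Arthur \cite{Arthur} computed the sum
of the Hecke traces over an $L$-packet. Ferrari \cite{Ferrari} and Peng
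\cite{Peng} separated the members of a packet by means of the stabilized
trace formula, and Dalal \cite{Dalal} obtained in this way the leading
term of the Hecke traces for large weight. Wakatsuki \cite{Wak18}
expressed the dimensions of spaces of Siegel cusp forms through Shintani
zeta values. The formula below is of a different kind. Its proof uses
neither endoscopy nor weighted orbital integrals nor Eisenstein series.
The closest analogue known to us is Yu's theorem over function fields
\cite{Yu}, which counts cuspidal representations by points of Hitchin
stacks and also proceeds by passing to the Lie algebra.

To state the formula, fix a Weyl chamber $\cC\subset\ft^*$. A covector
$Y\in G\cdot\cC$ is conjugate to a unique $\mu=\mu(Y)\in\cC$, and its
stabilizer $\Gamma_Y$ is finite. If $Y$ is fixed by $s\in\GG(\Q)$, the
pair $(s,Y)$ is conjugate to a unique $(t,\mu)\in T\times\cC$. A Hecke
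function $h$ determines arithmetic weights $\widehat w_s$, which are
finite Fourier transforms of $U\mapsto h(s\exp U)$ and are supported on
lattices. We prove that
\[
 \boxed{\;
 \Tr\bigl(T_h\mid\cS_\lambda(\Gamma)\bigr)
 =\sum_{[s,Y]}\frac{\widehat w_s(Y)}{|\Gamma_Y|}\,
   \frac{\kappa(t)\,t^{-\lambda}}{d_t(\mu)}\,\omega(\mu-\lambda)
  +O(|\lambda|^{-\infty})\;}
\]
as $\lambda\to\infty$ in a closed subcone of $\cC$
(Theorem~\ref{thm:orbit}). The sum runs over $\Gamma$-classes of pairs.
Here $\kappa(t)$ is a fixed-point denominator, $d_t$ is the formal degree
polynomial of the centralizer of $t$, and $\omega$ is a fixed Schwartz
function of integral one. For a principal congruence subgroup
$\Gamma=\Gamma(N)$ of suitable level, and $L=\g(\Z)$, this reads
\[
 \dim\cS_\lambda(\Gamma)
 =\frac1{\covol(NL)}
  \sum_{Y\in\Gamma\backslash((NL)^\perp\cap G\cdot\cC)}
  \frac{\omega(\mu(Y)-\lambda)}{d_1(\mu(Y))}
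  +O(|\lambda|^{-\infty}),
\]
where $(NL)^\perp$ is the dual lattice. Thus the multiplicity of
$\pi_\lambda$ is the local density of integral orbits at $\lambda$.

For a general Hecke operator the result is asymptotic. It does not see
exponentially small terms, such as the divisor sum in the
Eichler--Selberg formula. For dimensions, and for characters of finite
quotients, it leads to exact formulas. Indeed, Theorem~\ref{thm:poly}
shows that these are quasi-polynomials in $\lambda$ beyond a distance
from the walls which depends only on $\GG$. We do not optimize that
distance. Polynomial dependence is already present in the formulas cited
above. We give a short Callias proof, which also covers noncongruence
groups.

There are two applications. First, one polynomial $P$ governs all
sufficiently divisible levels:
\[
 \dim\cS_\lambda(\Gamma(N))=[\Gamma(1):\Gamma(N)]\,N^{-n}P(N\lambda),
\]
where $n$ is the number of positive roots. This scaling is visible in
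Wakatsuki's formula for scalar Siegel forms; compare also \cite{Ferrari}.
Second, the formula can be read from right to left. For every lattice in
$\g^*(\Q)$, with arbitrary congruence conditions, the smoothed number of
regular elliptic orbits has a \emph{terminating} expansion in integer
powers, with error smaller than every power (Theorem~\ref{thm:count}).
For $\mathrm{SL}_2$ this identifies the secondary term in the mean value
of class numbers \cite{Shintani} with the cusp term of the classical
dimension formula. For $\mathrm{Sp}_4$ it gives an explicit three-term
expansion for symplectic classes of positive quaternary forms.

Section~\ref{sec:callias} constructs the Callias potentials and proves
quasi-polynomiality. Section~\ref{sec:orbit} proves the orbit formula.
Section~\ref{sec:applications} combines the two results and works out the
examples.

\section{Callias potentials and the finite-quotient index}
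\label{sec:callias}

Fix an embedding $\GG\subset\mathrm{SL}_m$ over $\Q$. The group $G$ is
connected. Let $K\supset T$ be a maximal compact subgroup, with Weyl group
$\Omega_K$, and put $X=G/K$. All metrics, and all measures on $G$ and its
subgroups and subalgebras, are those induced by the Killing form. We regard
the weight lattice $\Lambda$ as a subset of the real dual $\ft^*$, so that
$t^\lambda=e^{i\lambda(H)}$ for $t=\exp H$.

Fix an open Weyl chamber $\cC$, with positive roots $\Delta^+$. Put
$n=|\Delta^+|$, and write $\rho=\rho_c+\rho_n$ for the half-sum of the
positive roots, split into its compact and noncompact parts. For
$\lambda\in\Lambda\cap\cC$, the representation $\pi_\lambda$ has lowest
$K$-type $\lambda+\rho_n-\rho_c$. Every discrete series representation
arises in this way from some chamber. Set
\[
 \reg\lambda=\min_{\alpha\in\Delta^+}\langle\lambda,\alpha\rangle .
\]
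By Wallach's theorem \cite{Wallach}, every discrete series
subrepresentation of $L^2(\Gamma\backslash G)$ is cuspidal. In particular,
$\cS_\lambda(\Gamma)$ is finite-dimensional.

In this section $\Gamma_1\subset\GG(\Q)$ is any arithmetic group,
$\Gamma\triangleleft\Gamma_1$ has finite index, and $Q=\Gamma_1/\Gamma$.
Recall that $\Gamma_1$ is \emph{neat} if the eigenvalues of each of its
elements generate a torsion-free group.

\begin{theorem}\label{thm:poly}
There are $c>0$ and $\ell\geq1$, depending only on $\GG$, such that
\[
 \lambda\longmapsto[\cS_\lambda(\Gamma)]\in R(Q),
 \qquad \lambda\in\Lambda,\quad\reg\lambda\geq c,
\]
is a polynomial with coefficients in $R(Q)\otimes\Q$ on each coset of
$\ell\Lambda$. If $\Gamma_1$ is neat, it is a single polynomial.
\end{theorem}

We show that difference operators of high order annihilate this function.
Each such operator corresponds to a twist of the Dirac operator, and the
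twisted operator becomes invertible after a potential is added.

\subsection{The Dirac operator}

Let $S=S^+\oplus S^-$ be the spin module, with $\rho_n$ a weight of $S^+$.
Let $E_\lambda$ be the irreducible module of highest weight
$\lambda-\rho_c$ for the spin cover of $K$. We write $D_\lambda$ for the
self-adjoint Dirac operator on
$\Hom_K(S\otimes E_\lambda,L^2(\Gamma\backslash G))$.

\begin{lemma}\label{lem:gap}
If $\reg\lambda$ exceeds a constant depending only on $G$, then
$\ker D_\lambda$ is even and isomorphic to $\cS_\lambda(\Gamma)$ as a
$Q$-module, and $D_\lambda^2\geq\reg\lambda$ on its orthogonal complement.
\end{lemma}

\begin{proof}
Let $\pi$ be irreducible and unitary. By Parthasarathy's formula,
$D_\lambda^2$ acts on $\Hom_K(S\otimes E_\lambda,\pi)$ by the scalar
$|\lambda|^2-c_\pi$, where $c_\pi-|\rho|^2$ is the Casimir eigenvalue.
For $\reg\lambda$ large, the kernel is nonzero only for $\pi=\pi_\lambda$,
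and it is then one-dimensional and even \cite{HP,AS,BM}.

If the operator is nonzero, the odd part of this space is nonzero. Hence
$\pi$ contains a $K$-type of highest weight $\lambda+\rho_n-\rho_c-\beta$,
where $\beta$ is a nonempty sum of distinct positive noncompact roots.
Parthasarathy's inequality \cite[II.6]{BW} gives
$c_\pi\leq|\lambda-\beta|^2$. The scalar is therefore at least
$2\langle\lambda,\beta\rangle-|\beta|^2\geq\reg\lambda$. Now decompose
$L^2(\Gamma\backslash G)$ as a direct integral.
\end{proof}

\subsection{Local potentials}

For $x\in X$ and $\varepsilon>0$, let $\Gamma(x,\varepsilon)$ be the group
generated by the elements $\gamma\in\Gamma_1$ with
$d(x,\gamma x)<2\varepsilon$. We need the following arithmetic form of the
Margulis lemma.

\begin{lemma}\label{lem:margulis}
There are $\varepsilon>0$ and $I\geq1$, depending only on $\GG$, such that
every $\Gamma(x,\varepsilon)$ has a unipotent normal subgroup of index at
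most $I$. If $\Gamma_1$ is neat, $\Gamma(x,\varepsilon)$ is unipotent.
\end{lemma}

\begin{proof}
Put $I=(4m+1)^{m^2}$. Traces of elements of $\Gamma_1$ are integers, and
$|\operatorname{tr}g|\leq me^{C\,d(x,gx)}$ for $g\in G$. We can therefore
choose $\varepsilon$ so that all words of length at most $I+m^2$ in the
generators have trace in $[-2m,2m]$.

Consider the image of $\Gamma(x,\varepsilon)$ in the semisimplification of
$\Q^m$. It spans a semisimple algebra, on which the trace form is
nondegenerate. This algebra has a basis of at most $m^2$ words of length
at most $m^2$. An element is determined by its traces against this basis,
so the words of length at most $I$ have at most $I$ distinct images.
Balls in a Cayley graph grow strictly until they exhaust the group.
Hence the image has order at most $I$, and the kernel is unipotent.
All eigenvalues in $\Gamma(x,\varepsilon)$ are thus roots of unity, which
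proves the last assertion.
\end{proof}

Fix this $\varepsilon$. Put $\ell=I!$ in general, and $\ell=1$ when
$\Gamma_1$ is neat. Call a finite-dimensional graded unitary $K$-module
$W$ \emph{admissible} if its graded character $\ch W$ vanishes at every
$k\in K$ with $k^\ell=1$. Let $\mathcal W=G\times_KW^*$, with its
canonical connection.

\begin{lemma}\label{lem:potential}
Let $W$ be admissible. For every $x\in X$ there is a $\Gamma_1$-invariant
odd self-adjoint endomorphism $\Phi_x$ of $\mathcal W$ over
$\Gamma_1B(x,\varepsilon)$ with
\[
 \Phi_x^2=1,\qquad|\nabla\Phi_x|\leq C_W,
\]
where $C_W$ depends only on $\GG$ and $W$.
\end{lemma}

\begin{proof}
Apply the Borel--Tits theorem \cite{BT} to the Zariski closure of the
unipotent subgroup in Lemma~\ref{lem:margulis}. It gives a parabolic
subgroup $\mathsf P\subset G$, possibly equal to $G$, which contains
$\Gamma(x,\varepsilon)$ and whose unipotent radical $\mathsf N$ contains
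that subgroup. The image of $\Gamma(x,\varepsilon)$ in
$\mathsf P/\mathsf N$ is a group $F$ of order at most $I$, trivial in the
neat case.

The group $\mathsf P$ is transitive on $X$. The projection
$X\to\mathsf N\backslash X$ is a Riemannian submersion onto a symmetric
space of nonpositive curvature, and $\mathcal W$ is the pullback of a
homogeneous bundle on this space. The $F$-orbit of the image of $x$ has
diameter at most $2I\varepsilon$. Its circumcentre is fixed by $F$, and
$F$ acts on the fibre there through a subgroup of $K$ of exponent dividing
$\ell$. By admissibility, the even and odd parts of the fibre are
isomorphic $F$-modules.

Choose an $F$-invariant odd self-adjoint involution of this fibre. Extend
it by radial parallel transport and pull it back to $X$. The result is
invariant under $\Gamma(x,\varepsilon)$, so its restriction to
$B(x,\varepsilon)$ extends to $\Gamma_1B(x,\varepsilon)$. On a ball of
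bounded radius its covariant derivative is bounded in terms of the
curvature. The pulled-back connection differs from the canonical one by a
$\mathsf P$-invariant, hence bounded, tensor. These bounds are uniform,
because there are only finitely many $G$-orbits of pairs $(x,\mathsf P)$.
\end{proof}

\subsection{Vanishing of the twisted index}

The ring $\Z[\Lambda]$ acts on functions of $\lambda$ by
$(e^\nu\varphi)(\lambda)=\varphi(\lambda+\nu)$, and
$R(K)=\Z[\Lambda]^{\Omega_K}$. The next statement is a Lipschitz version
of the nilpotence of the augmentation ideal in $K$-theory \cite{Segal}.

\begin{proposition}\label{prop:vanishing}
There is an integer $k$, depending only on $\GG$, with the following
property. If $W_1,\dots,W_k$ are admissible, then
$\ch W_1\cdots\ch W_k$ annihilates $\lambda\mapsto[\cS_\lambda(\Gamma)]$
wherever $\reg\lambda$ exceeds a constant depending only on $\GG$ and the
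$W_i$.
\end{proposition}

\begin{proof}
Choose a maximal $\varepsilon/2$-separated subset of
$\Gamma_1\backslash X$. By a volume comparison in $X$, each of its points
is within $2\varepsilon$ of fewer than $k$ others, for some $k=k(\GG)$.
Colour the points with $k$ colours so that $\varepsilon$-balls of the same
colour are disjoint. Let $\chi_i$ be a $4/\varepsilon$-Lipschitz function
with values in $[0,1]$, equal to one on the $\varepsilon/2$-balls of
colour $i$ and zero outside the corresponding $3\varepsilon/4$-balls.
On the balls of colour $i$, let $\Phi_i$ be the endomorphism of
$\mathcal W_i$ given by Lemma~\ref{lem:potential}. On the graded tensor
product of the $\mathcal W_i$, put
\[
 \Phi=\sum_{i=1}^k\chi_i\Phi_i .
\]
The summands anticommute, so $\Phi^2=\sum\chi_i^2\geq1$.

Let $D$ be the twist of $D_\lambda$ by this graded tensor product.
The anticommutator $\{D,\Phi\}$ is Clifford multiplication by
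$\nabla\Phi$. Its norm is at most a constant $C_1$ independent of
$\lambda$ and of $\Gamma_1$. Thus, for $s\geq0$,
\begin{equation}\label{eq:callias}
 \|(D+s\Phi)u\|^2\geq\|Du\|^2+(s^2-sC_1)\|u\|^2 .
\end{equation}
For $\reg\lambda$ large, $D$ is the graded direct sum of the operators
$D_{\lambda+\nu}$, where $\nu$ runs over the weights of
$W_1\otimes\dots\otimes W_k$. By Lemma~\ref{lem:gap}, its $Q$-index is the
value at $\lambda$ of $\ch W_1\cdots\ch W_k\cdot[\cS_\lambda(\Gamma)]$.
The same lemma gives $D^2\geq1+C_1^2/4$ off a finite-dimensional kernel.
By \eqref{eq:callias}, $D+s\Phi$ is then a $Q$-equivariant Fredholm
operator for every $s\geq0$, and it is invertible for $s>C_1$. The index
is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\varpi$ be a fundamental weight for $\cC$. The elementary symmetric
functions of positive degree in the elements $e^{\ell v\varpi}-1$,
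$v\in\Omega_K$, are characters of admissible modules. The ideal they
generate in $\Z[\Lambda]$ contains $(e^{\ell\varpi}-1)^{|\Omega_K|}$.
By Proposition~\ref{prop:vanishing}, the difference operator
$(e^{\ell\varpi}-1)^{k|\Omega_K|}$ annihilates $[\cS_\lambda(\Gamma)]$ for
$\reg\lambda\geq c$. The fundamental weights form a basis of $\Lambda$, in
which this region is an orthant. Newton interpolation on each coset of
$\ell\Lambda$ finishes the proof.
\end{proof}

\section{Reduction of the cuspidal trace to the Lie algebra}
\label{sec:orbit}

From now on $\Gamma$ is a congruence subgroup of $\GG(\Q)$; it may have
torsion. Let $h$ be a bi-$\Gamma$-invariant function on $\GG(\Q)$ supported
on finitely many double cosets, and put
\[
 (T_h\varphi)(x)=\sum_{\gamma\in\GG(\Q)/\Gamma}h(\gamma)\varphi(\gamma^{-1}x),
 \qquad
 \tau(\lambda)=\Tr\bigl(T_h\mid\cS_\lambda(\Gamma)\bigr).
\]
We write $gU$ and $gY$ for the adjoint and coadjoint actions. For a
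semisimple element $s$, the fixed spaces are $\g_s\subset\g$ and
$\g_s^*\subset\g^*$. An element of $G$ is \emph{elliptic} if it is
conjugate into $T$. A covector is \emph{regular elliptic} if it is
conjugate to a regular element of $\ft^*$.

\subsection{The orbit formula}

A \emph{periodic weight} on a rational vector space is a function $w$
supported in a lattice and invariant under translation by a lattice $L$.
With $L^\perp=\{Y:Y(L)\subset2\pi\Z\}$, put
\[
 \widehat w(Y)=\frac1{\covol(L)}\sum_{U\bmod L}w(U)e^{-iY(U)}
 \quad(Y\in L^\perp),
\]
and $\widehat w=0$ elsewhere. This does not depend on $L$. For a Schwartz
function $\phi$, with $\widehat\phi(\xi)=\int\phi(U)e^{i\xi(U)}dU$,
Poisson summation reads
\begin{equation}\label{eq:poisson}
 \sum_Uw(U)\phi(U)=\sum_Y\widehat w(Y)\widehat\phi(Y).
\end{equation}

\begin{definition}[Linearization]
Let $\Sigma$ be a finite union of $\Gamma$-conjugacy classes of elliptic
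elements of $\GG(\Q)$, containing every elliptic element which is the
semisimple part of an element of $\supp h$. A \emph{linearization} of $h$
is a family of periodic weights $w_s$ on $\g_s(\Q)$, $s\in\Sigma$, with
\[
 w_s(U)=h(s\exp U)\quad\text{for $U$ nilpotent},\qquad
 w_{\gamma s\gamma^{-1}}(\gamma U)=w_s(U)\quad(\gamma\in\Gamma).
\]
\end{definition}

\begin{lemma}
Every $h$ has a linearization.
\end{lemma}

\begin{proof}
The elements of $\supp h$ have bounded denominators. Those with elliptic
semisimple part therefore have finitely many characteristic polynomials.
The semisimple part of $\gamma$ is a rational polynomial in $\gamma$ which
depends only on the characteristic polynomial. So the elliptic semisimple
parts lie in a $\Gamma$-stable lattice of matrices and in finitely many
closed conjugacy classes. They form finitely many $\Gamma$-classes by
\cite[Theorem~6.9]{BHC}.

On nilpotent and unipotent matrices, $\exp$ and $\log$ are fixed rational
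polynomials. Since $\Gamma$ is a congruence subgroup, $h(s\exp U)$ is
supported in a lattice and depends only on the nilpotent element $U$
modulo some lattice $L_s\subset\g_s(\Q)$. We may take $L_s$ stable under
the centralizer of $s$ in $\Gamma$. Give $w_s$ this value on each coset of
$L_s$ that contains a nilpotent element, and the value zero on the others.
Do this for one $s$ in each class and extend by conjugation.
\end{proof}

Fix a linearization. Consider the pairs $(s,Y)$ with $s\in\Sigma$,
$Y\in\g_s^*\cap G\cdot\cC$ and $\widehat w_s(Y)\neq0$. The stabilizer in
$G$ of a point of $\cC$ is $T$. Hence each pair is $G$-conjugate to a
unique $(t,\mu(Y))\in T\times\cC$, and its stabilizer in $\Gamma$ is the
finite group $\Gamma_Y$. Let $\mathcal P_t$ be the set of
$\Gamma$-classes of pairs with first coordinate $t$ in this normal form.
It is empty for all but finitely many $t$. Put
\begin{equation}\label{eq:kappa}
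 d_t(\mu)=\frac1{\vol T}\prod_{\substack{\alpha\in\Delta^+\\t^\alpha=1}}
   \frac{\langle\mu,\alpha\rangle}{2\pi},
 \qquad
 \kappa(t)=(-1)^{e(t)}\,t^\rho
   \prod_{\substack{\alpha\in\Delta^+\\t^\alpha\neq1}}(1-t^\alpha)^{-1},
\end{equation}
where $e(t)$ is the number of noncompact roots in the second product.
Thus $d:=d_1$ is the formal degree, and $\kappa(1)=1$.
For $\eta\in C_c^\infty(\ft)$, define
\begin{equation}\label{eq:orbit-sum}
\begin{gathered}
 \omega(\nu)=\frac1{\vol T}\int_\ft\eta(H)e^{i\nu(H)}\,dH,\\
 O_t(\lambda)=\kappa(t)\sum_{[s,Y]\in\mathcal P_t}
   \frac{\widehat w_s(Y)}{|\Gamma_Y|\,d_t(\mu(Y))}\,\omega(\mu(Y)-\lambda).
\end{gathered}
\end{equation}
The sum converges absolutely by Lemma~\ref{lem:height} below. Finally, fix
a closed cone $\cC'\subset\cC\cup\{0\}$ with nonempty interior.

\begin{theorem}\label{thm:orbit}
Suppose that $\eta=1$ near $0$ and that $\eta$ is supported in a
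sufficiently small ball, depending on the linearization and on $\cC'$.
Then, for $\lambda\in\Lambda\cap\cC'$,
\[
 \Tr\bigl(T_h\mid\cS_\lambda(\Gamma)\bigr)
 =\sum_{t\in T}t^{-\lambda}O_t(\lambda)+O(|\lambda|^{-\infty}).
\]
\end{theorem}

We deduce this from a statement localized near one element of $T$, in
which $\lambda$ need not be integral.

\begin{proposition}\label{prop:local}
For every $t\in T$ there is $\delta>0$ such that, for every
$\eta\in C_c^\infty(\ft)$ supported in $|H|<\delta$,
\[
 \sum_{\mu\in\Lambda\cap\cC}\tau(\mu)\,t^\mu\,\omega(\mu-\lambda)
 =O_t(\lambda)+O(|\lambda|^{-\infty}),\qquad\lambda\in\cC' .
\]
\end{proposition}

The proof occupies the rest of this section. We use a test function of
small support, as in \cite{DKV}, whose frequencies are large and regular
elliptic. Such a function sees only the discrete series. Its automorphic
kernel nearly agrees, point by point, with the kernel of the trace formula
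for the Lie algebra of the centralizer of $t$ (compare
\cite{Chaudouard}). Both kernels are negligible high in the cusps, so no
boundary term has to be evaluated.

\subsection{Estimates on the quotient}

Let $\hgt(x)=\min_{\gamma\in\Gamma}\|\gamma x\|$, using the operator norm
on $\R^m$. Let $\Box=1-\sum U_j^2$, for a basis $(U_j)$ of $\g$ acting on
the right. The letter $C$ denotes constants which may change from line to
line. For $k$ large, we have the standard bounds
\begin{equation}\label{eq:sobolev}
 |\varphi(x)|\leq C\hgt(x)^C\|\Box^k\varphi\|_2,\qquad
 |\varphi(x)|\leq C\hgt(x)^{-1}\|\Box^k\varphi\|_2
 \quad\text{if $\varphi$ is cuspidal}.
\end{equation}
The first is the local Sobolev inequality, since the number of
$\gamma\in\Gamma$ with $x^{-1}\gamma x$ in a fixed compact set is
$O(\hgt(x)^C)$. The second is the rapid decay of cusp forms
\cite[Chapter~I]{HC68}. It shows that $\Box^{-k}$ is Hilbert--Schmidt on
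the cuspidal subspace. The eigenvalue of $\Box$ on the lowest $K$-type of
$\pi_\mu$ is $O(|\mu|^2)$ for an orthonormal basis adapted to $K$, so
\begin{equation}\label{eq:growth}
 \dim\cS_\mu(\Gamma)=O(|\mu|^C)
\end{equation}
for all discrete series parameters $\mu$.

\begin{lemma}\label{lem:height}
Let $(s,Y)$ be one of the pairs above, and let $r\geq1$. If
$|x^{-1}Y|\leq r$, then $\hgt(x)\leq Cr^C$. Moreover,
\[
 \sum_{\substack{[s,Y]\in\mathcal P_t\\|\mu(Y)|\leq r}}
 \frac{|\widehat w_s(Y)|}{d_t(\mu(Y))}\leq Cr^C .
\]
\end{lemma}

\begin{proof}
All the covectors $Y$ lie in one $\Gamma$-stable lattice in
$2\pi\g^*(\Q)$. By reduction theory \cite{Borel}, $x=\gamma g\,a\,y$.
Here $\gamma\in\Gamma$, $g$ lies in a finite subset of $\GG(\Q)$, $y$ lies
in a compact set, and $a$ lies in a maximal $\Q$-split torus, with
$a^\alpha$ bounded below for every simple $\Q$-root $\alpha$. Then
$Y'=(\gamma g)^{-1}Y$ lies in a fixed lattice and $|a^{-1}Y'|\leq Cr$.

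Let $\mathfrak n_\alpha$ be the nilradical of the maximal parabolic
subalgebra attached to $\alpha$. On a fixed rational basis of root vectors
of $\mathfrak n_\alpha$, the values of $Y'$ are $O(ra^{-\alpha})$. If
$a^\alpha/r$ is large, they vanish by discreteness. The element of $\g$
dual to $Y'$ then lies in a proper parabolic subalgebra. Being semisimple,
it is fixed by a nontrivial split torus. This is impossible, since its
stabilizer is compact. Hence $a^\alpha\leq Cr$ for all $\alpha$, which
gives the first assertion.

Apply this to an element $x$ with $x^{-1}(s,Y)=(t,\mu(Y))$. Each class in
the sum then has a representative with $\|s\|+|Y|\leq Cr^C$. There are
polynomially many such lattice points, and the $\widehat w_s$ are bounded.
Finally, $\prod_{\alpha\in\Delta^+}\langle\mu(Y),\alpha\rangle^2$ is a
fixed multiple of the discriminant of $Y/2\pi$, a nonzero rational number
with bounded denominator. Hence $d_t(\mu(Y))^{-1}\leq Cr^n$.
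\end{proof}

\subsection{Localization on the discrete series}

Regular elliptic covectors form an open subset of $\g^*$. We first show
that functions oscillating in these directions act negligibly outside the
discrete series. This is an instance of localization near the
infinitesimal character, as developed by Nelson and Venkatesh \cite{NV}.

\begin{lemma}\label{lem:microlocal}
Let $\psi$ and a real function $u$ range over bounded sets of smooth
functions on an open subset of $G$, with $\psi$ supported in a fixed
compact set. Suppose that on this set the left-trivialized differential
$du$ stays in a compact set of regular elliptic covectors. Then
\[
 \|\pi(\psi e^{iru})\|=O(r^{-\infty})\qquad(r\to\infty),
\]
uniformly over all irreducible unitary $\pi$ outside the discrete series.
\end{lemma}

\begin{proof}
Let $\nu_\pi\in\ft^*_{\mathbb C}$ represent the infinitesimal character,
normalized so that $\nu_{\pi_\lambda}=\lambda$. By the Langlands
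classification and the description of tempered representations
\cite[Chapter~VIII]{Knapp}, $\pi$ is a subquotient of a representation
induced from $\sigma\otimes e^\nu$ on a proper cuspidal parabolic subgroup
$MAN$, with $\sigma$ in the discrete series. Since the matrix coefficients
of $\pi$ are bounded, $|\operatorname{Re}\nu|\leq|\rho|$. The associated
Cartan subgroup is not maximally compact, so it has a real root. Therefore
\begin{equation}\label{eq:wall}
 |\operatorname{Re}\langle\nu_\pi,\alpha\rangle|\leq C
 \quad\text{for some root }\alpha .
\end{equation}

Let $p=(p_j)$ be homogeneous generators of the invariant polynomials on
$\g^*_{\mathbb C}$. On $\ft^*_{\mathbb C}$ the map $p$ is proper, and its
fibres are the orbits of the full Weyl group. By \eqref{eq:wall} and the
assumption on $du$, the functions
\[
 \sigma_j=p_j(du)-p_j(-\nu_\pi/r)
\]
satisfy $\sum|\sigma_j|^2\geq C^{-1}$ for large $r$. Their derivatives are
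bounded independently of $\pi$ and $r$.

The central element of $U(\g_{\mathbb C})$ attached to $p_j$ by the
Harish-Chandra isomorphism has principal symbol $p_j$ and acts on $\pi$ by
$p_j(i\nu_\pi)$. Applying it to $\psi'e^{iru}$, for any amplitude $\psi'$,
gives
\[
 \pi(\sigma_j\psi'e^{iru})=r^{-1}\pi\bigl((A_j\psi')e^{iru}\bigr),
\]
where $A_j$ is a differential operator whose coefficients are bounded with
all their derivatives. Take
$\psi'=\overline{\sigma_j}\,\psi/\sum_i|\sigma_i|^2$ and sum over $j$.
This replaces $\psi$ by $r^{-1}$ times an amplitude of the same kind.
Iteration proves the lemma.
\end{proof}

Fix $t\in T$. Let $Z$ be its centralizer, with identity component $Z^0$
and Lie algebra $\fz$, and let $\fq=(1-\Ad t)\g$. For $U\in\fz$ near $0$,
put
\[
 \mathsf D_t=\det(1-\Ad t)|_\fq=|\kappa(t)|^{-2},\qquad
 J(U)^2=\det\frac{1-e^{-\ad U}}{\ad U}\bigg|_\fz\cdot
   \frac{\det(1-\Ad te^U)|_\fq}{\mathsf D_t},
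\]
with $J>0$. Note that $J(U)=1$ if $U$ is nilpotent. Write Haar measure at
$e^Vz$, for $V\in\fq$ small and $z\in Z$, as $\theta(V)\,dV\,dz$. Near $t$
we then have the coordinates
\begin{equation}\label{eq:slice}
 g=e^Vte^Ue^{-V},\qquad dg=\mathsf D_tJ(U)^2\theta(V)\,dV\,dU .
\end{equation}

For regular $\nu\in\ft^*$, let $\beta_\nu$ be the Liouville measure on
$Z^0\nu\subset\fz^*$, formed from the Kirillov form divided by $2\pi$.
Evaluating this form on the root planes gives
\begin{equation}\label{eq:liouville}
 \int_{Z^0}a(z\mu)\,dz=d_t(\mu)^{-1}\int a\,d\beta_\mu\qquad(\mu\in\cC).
\end{equation}
The measures $\beta_\nu$ are uniformly tempered \cite{HC57}. We use the
character formula of Rossmann \cite{Rossmann} and its extension to
elliptic elements \cite{DHV,Bouaziz}. For every regular $\mu\in\Lambda$,
the character $\Theta_\mu$ of $\pi_\mu$ satisfies
\begin{equation}\label{eq:character}
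 J(U)\Theta_\mu(te^U)
 =\sum_\nu\overline{\kappa_\nu(t)}\;t^\nu\int e^{i\xi(U)}\,d\beta_\nu(\xi)
\end{equation}
as generalized functions on a neighbourhood of $0\in\fz$ independent of
$\mu$. Here $\nu$ runs over representatives of the $Z^0$-classes in
$\Omega_K\mu$, and $\kappa_\nu$ is defined by \eqref{eq:kappa} for the
chamber of $\nu$.

We now construct the test function. Choose
$b\in C_c^\infty(Z^0\cdot\cC)$ such that $b_0(\mu)=\int b\,d\beta_\mu$
equals one near the unit vectors of $\cC'$. Choose
$\psi\in C_c^\infty(\fq)$ with $\int\psi\theta\,dV=1$, and
$\chi\in C_c^\infty(\fz)$ equal to one near $0$. We take their supports so
small that the following hold there.
\begin{enumerate}
\item[(i)] Formulas \eqref{eq:slice} and \eqref{eq:character} are valid,
and $V\mapsto e^Vte^{-V}$ is injective.
\item[(ii)] For $\xi\in\supp b$, the differential of $g\mapsto\xi(U)$
stays in a compact set of regular elliptic covectors.
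\item[(iii)] If $te^U$ is conjugate to an element of $\supp h$, or if $U$
is conjugate to an element of some $\supp w_s$, then $U$ is nilpotent.
\end{enumerate}
Condition (ii) can be met because the differential at $g=t$ is $\xi$.
For (iii), the characteristic polynomials of the rational elements in
question form discrete sets. If $U$ is small, $te^U$ must therefore have
the same characteristic polynomial as $t$ in the first case, and $U$ the
same as $0$ in the second. Since $U$ is small and commutes with $t$, its
eigenvalues vanish in both cases.

For $\lambda\in\cC'$, put $r=|\lambda|$ and $n_t=\deg d_t$. Define
\[
 a(\xi)=r^{-n_t}\,b(\xi/r)\,\omega(\mu(\xi)-\lambda),\qquad
 \widehat\phi=a,\qquad
 f(e^Vte^Ue^{-V})=\frac{\psi(V)\chi(U)\phi(U)}{\mathsf D_tJ(U)} .
\]
By homogeneity,
\begin{equation}\label{eq:A}
 A(\mu):=\int a\,d\beta_\mu=b_0(\mu/r)\,\omega(\mu-\lambda)
 =\omega(\mu-\lambda)+O\bigl((r+|\mu|)^{-\infty}\bigr)
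 \qquad(\mu\in\cC).
\end{equation}
Let $\varrho(f)$ be right convolution by $f$ on $L^2(\Gamma\backslash G)$.
Let $\Pi$ be the projection onto the closed span of all discrete series
subrepresentations.

\begin{lemma}\label{lem:spectral}
If $\delta$ is small enough and $\eta$ is supported in $|H|<\delta$, then
every Schwartz seminorm of $(1-\chi)\phi$ is $O(r^{-\infty})$. Moreover,
for every $k$,
\begin{gather}
 \|\Box^k\varrho(f)\Box^k\|=O(r^{C}),\qquad
 \|\Box^k\varrho(f)(1-\Pi)\Box^k\|=O(r^{-\infty}),\label{eq:norms}\\
 \Tr\bigl(T_h\varrho(f)\Pi\bigr)
 =\overline{\kappa(t)}\sum_{\mu\in\Lambda\cap\cC}\tau(\mu)t^\mu A(\mu)
   +O(r^{-\infty}).\label{eq:spectral}
\end{gather}
\end{lemma}

\begin{proof}
The map $\xi\mapsto\mu(\xi)$ is smooth and homogeneous of degree one on
the open cone $Z^0\cdot\cC$. So, up to a constant and a power of $r$,
\[
 \phi(U)=\int_\ft\eta(H)e^{-i\lambda(H)}
   \int b(\xi)\,e^{ir(\mu(\xi)(H)-\xi(U))}\,d\xi\,dH .
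\]
On $\supp b$, the $\xi$-derivatives of $\mu(\xi)(H)$ are $O(\delta)$.
For $\delta$ small, the gradient of the phase has norm at least $|U|/2$
whenever $U\in\supp(1-\chi)$. Integration by parts in $\xi$, applied also
to the derivatives of $\phi$, gives the first assertion.

By Fourier inversion, $f$ is a superposition, of total mass $O(r^C)$, of
the functions $\psi\chi J^{-1}e^{-ir\xi(U)}$ with $\xi\in\supp b$. Left or
right differentiation changes their amplitudes and contributes powers of
$r$. This proves the first bound in \eqref{eq:norms}. The second follows
from (ii) and Lemma~\ref{lem:microlocal}, applied in the direct integral
decomposition of the range of $1-\Pi$.

By \eqref{eq:slice} and \eqref{eq:character},
\[
 \Tr\pi_\mu(f)=\int\chi(U)\phi(U)J(U)\Theta_\mu(te^U)\,dU
 =\sum_\nu\overline{\kappa_\nu(t)}\,t^\nu
   \int\widehat{\chi\phi}\;d\beta_\nu .
\]
The measures $\beta_\nu$ are uniformly tempered, and $|\mu|\leq C|\xi|$ on
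their supports. Replacing $\widehat{\chi\phi}$ by $a$ therefore costs
$O((r|\mu|)^{-\infty})$, which is summable against \eqref{eq:growth}.
Since $a$ is supported in $Z^0\cdot\cC$, only the class of a parameter
$\nu\in\cC$ contributes. Multiplying by the trace of $T_h$ on the
multiplicity space and summing over the discrete series gives
\eqref{eq:spectral}.
\end{proof}

\subsection{Comparison of the kernels}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The kernel of $T_h\varrho(f)$, restricted to the diagonal, is
\[
 \mathcal K(x)=\sum_{\gamma\in\GG(\Q)}h(\gamma)f(x^{-1}\gamma x).
\]
Let $\mathcal K_\Pi$ be the corresponding function for
$T_h\varrho(f)\Pi$. The operator $T_h$ is bounded and commutes with $G$,
and the range of $\Pi$ is cuspidal. Applying \eqref{eq:sobolev} in both
variables and using \eqref{eq:norms}, we obtain
\begin{equation}\label{eq:first}
 |\mathcal K_\Pi(x)|\leq Cr^C\hgt(x)^{-2},\qquad
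 \mathcal K(x)-\mathcal K_\Pi(x)=O(r^{-\infty})\hgt(x)^C .
\end{equation}
The integral of $\mathcal K_\Pi$ is the trace in \eqref{eq:spectral}.

Suppose that $\gamma$ contributes to $\mathcal K(x)$, and write
$x^{-1}\gamma x=e^Vte^Ue^{-V}$. By (iii), $U$ is nilpotent. Hence
$J(U)=1$, and the semisimple part of $\gamma$ is
$s=xe^Vte^{-V}x^{-1}\in\Sigma$. By (i), $V=V_s$ is determined by $s$ and
$x$. Put $y_s=xe^{V_s}$. Summing first over the unipotent part of $\gamma$
gives
\[
 \mathcal K(x)=\mathsf D_t^{-1}\sum_s\psi(V_s)
   \sum_{U\in\g_s(\Q)}w_s(U)\,(\chi\phi)(y_s^{-1}U),
\]
where $s$ runs over the elements of $\Sigma$ with
$x^{-1}sx=e^{V_s}te^{-V_s}$ and $V_s\in\supp\psi$. We have dropped the
condition that $U$ be nilpotent, as the second part of (iii) allows.

The elements $s$ and $U$ lie in fixed lattices, and we may assume that
$\|x\|=\hgt(x)$. So there are $O(\hgt(x)^C)$ terms $s$, and for each of
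them
\[
 \sum_U|w_s(U)|\,(1+|y_s^{-1}U|)^{-\dim\g-1}=O(\hgt(x)^C).
\]
By Lemma~\ref{lem:spectral}, we may replace $\chi\phi$ by $\phi$ at the
cost of $O(r^{-\infty})\hgt(x)^C$. We then apply \eqref{eq:poisson}.
Define a function on pairs by
$\Psi(e^Vte^{-V},e^V\xi)=\psi(V)a(\xi)$ for $V\in\supp\psi$ and
$\xi\in\fz^*$, and by zero elsewhere. The result is
\begin{equation}\label{eq:second}
\begin{gathered}
 \mathcal K(x)=\mathcal K_\g(x)+O(r^{-\infty})\hgt(x)^C,\\
 \mathcal K_\g(x)=\mathsf D_t^{-1}\sum_{(s,Y)}\widehat w_s(Y)\,
    \Psi(x^{-1}sx,x^{-1}Y).
\end{gathered}
\end{equation}

A nonzero term in $\mathcal K_\g(x)$ has $Y\in G\cdot\cC$ and
$|x^{-1}Y|\leq Cr$. By Lemma~\ref{lem:height}, $\mathcal K_\g$ is
supported where $\hgt(x)\leq Cr^C$. Let $B$ be a large fixed exponent.
On $\{\hgt\leq r^B\}$, the difference $\mathcal K_\Pi-\mathcal K_\g$ is
$O(r^{-\infty})$ by \eqref{eq:first} and \eqref{eq:second}. On the
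complement, $\mathcal K_\g=0$ and $\mathcal K_\Pi=O(r^{C-2B})$, with $C$
independent of $B$. The volume is finite and $B$ is arbitrary. Hence
\begin{equation}\label{eq:comparison}
 \Tr\bigl(T_h\varrho(f)\Pi\bigr)
 =\int_{\Gamma\backslash G}\mathcal K_\g(x)\,dx+O(r^{-\infty}).
\end{equation}

It remains to unfold the integral. Only classes in $\mathcal P_t$
contribute, and only finitely many of them, since $a$ has compact support.
For $\mu\in\cC$ and $z\in Z$, the condition $z\mu\in Z^0\cdot\cC$ forces
$z\in Z^0$. Thus \eqref{eq:liouville} gives
\[
 \int_G\Psi(gtg^{-1},g\mu)\,dg
 =\int\psi\theta\,dV\int_{Z^0}a(z\mu)\,dz=\frac{A(\mu)}{d_t(\mu)},
\]
and so
\[
 \int_{\Gamma\backslash G}\mathcal K_\g(x)\,dx
 =|\kappa(t)|^2\sum_{[s,Y]\in\mathcal P_t}
   \frac{\widehat w_s(Y)\,A(\mu(Y))}{|\Gamma_Y|\,d_t(\mu(Y))}.
\]
Substitute this and \eqref{eq:spectral} into \eqref{eq:comparison}, and
divide by $\overline{\kappa(t)}$. By \eqref{eq:A}, \eqref{eq:growth} and
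Lemma~\ref{lem:height}, we may replace $A(\mu)$ by $\omega(\mu-\lambda)$
on both sides. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $t_1,\dots,t_p$ be the elements with $\mathcal P_t\neq\emptyset$.
Take the support of $\eta$ small enough for Proposition~\ref{prop:local}
to apply at each of them, and for the functions
$t_j\exp H\mapsto\eta(H)$ to have disjoint supports in $T$. One minus
their sum vanishes near $t_1,\dots,t_p$. By compactness, it is a finite
sum of functions $t_j\exp H\mapsto\eta_j(H)$, $j>p$, where
$\mathcal P_{t_j}=\emptyset$ and Proposition~\ref{prop:local} applies to
$(t_j,\eta_j)$. Put $\eta_j=\eta$ for $j\leq p$, and let $\omega_j$
correspond to $\eta_j$. Orthogonality of the characters of $T$ gives
\[
 \sum_jt_j^{\mu-\lambda}\omega_j(\mu-\lambda)=\delta_{\mu\lambda}
 \qquad(\mu,\lambda\in\Lambda).
\]
Multiply by $\tau(\mu)$, sum over $\mu\in\Lambda\cap\cC$, and apply
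Proposition~\ref{prop:local} for each $j$.
\end{proof}

\section{Exact multiplicities and the number of integral orbits}
\label{sec:applications}

We now combine the orbit formula with Theorem~\ref{thm:poly}, retaining
its constants $c$ and $\ell$. Lebesgue measure on $\ft^*$ is normalized so
that $\Lambda$ has covolume one.

\subsection{The equivariant index of a finite quotient}

Let $\Gamma\triangleleft\Gamma_1$ be congruence subgroups, and let $h$ be
a function on $Q=\Gamma_1/\Gamma$, extended by zero to $\GG(\Q)$. If $h$
is the indicator function of $q\in Q$, then $\tau(\lambda)$ is the
character of $\cS_\lambda(\Gamma)$ at $q$. We take $\eta=1$ near $0$, with
sufficiently small support.

\begin{corollary}\label{cor:exact}
For each $t\in T$ with $t^\ell=1$ there is a unique polynomial $P_{h,t}$
such that $O_t(\lambda)=P_{h,t}(\lambda)+O(|\lambda|^{-\infty})$ on
$\cC'$. For every $\lambda\in\Lambda$ with $\reg\lambda\geq c$,
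\[
 \Tr\bigl(T_h\mid\cS_\lambda(\Gamma)\bigr)
 =\sum_{t^\ell=1}t^{-\lambda}P_{h,t}(\lambda).
\]
If $\Gamma_1$ is neat, only $t=1$ occurs.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:poly} gives an expansion of $\tau$ of this form, with
some polynomials $P_{h,t}$. Assume that $\supp\eta$ contains no $H\neq0$
with $\exp(\ell H)=1$. For a polynomial $P$ and $t^\ell=1$, Poisson
summation on $\Lambda$ gives
\[
 \sum_{\mu\in\Lambda}P(\mu)\,t^\mu\,\omega(\mu-\lambda)=
 \begin{cases}P(\lambda),&t=1,\\0,&t\neq1,\end{cases}
 \qquad\lambda\in\ft^*.
\]
For $\lambda\in\cC'$, the terms with $\reg\mu<c$ contribute
$O(|\lambda|^{-\infty})$. The left side of Proposition~\ref{prop:local} is
therefore $P_{h,t}(\lambda)+O(|\lambda|^{-\infty})$. Uniqueness holds
because $\cC'$ has nonempty interior.
\end{proof}

For $\GG=\operatorname{Res}_{F/\Q}\mathrm{SL}_2$ and large weights, this
determines separately each of the representations whose alternating sum is
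computed in \cite{WW}.

\subsection{Complete expansions and the dependence on the level}

Put $L=\g\cap M_m(\Z)$ and $\Gamma(1)=\GG(\Q)\cap\mathrm{SL}_m(\Z)$, and
let $\Gamma(N)$ be the principal congruence subgroup of level $N$. Call
$N\geq3$ \emph{good} if it is divisible by $(m-1)!$. For such $N$ the
group $\Gamma(N)$ is neat, and the series for $\exp$ and $\log$ show that
\begin{equation}\label{eq:log}
 \exp U\in\Gamma(N)\iff U\in NL
 \qquad\text{for nilpotent }U\in\g(\Q).
\end{equation}

\begin{theorem}\label{thm:count}
Let $\Gamma\subset\GG(\Q)$ be any arithmetic group, and let $w$ be a
$\Gamma$-invariant periodic weight on $\g(\Q)$. There is a unique
polynomial $P_{\Gamma,w}$ such that, for every $F\in C_c^\infty(\cC)$,
\begin{equation}\label{eq:count}
 \sum_{Y\in\Gamma\backslash G\cdot\cC}
   \frac{\widehat w(Y)}{|\Gamma_Y|}\,F\Bigl(\frac{\mu(Y)}r\Bigr)
 =\int_{\cC}F\Bigl(\frac\mu r\Bigr)\,d(\mu)\,P_{\Gamma,w}(\mu)\,d\mu
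  +O(r^{-\infty})
\end{equation}
as $r\to\infty$. If $\Gamma$ is a neat congruence subgroup and
$w(U)=\mathbf1_\Gamma(\exp U)$ for nilpotent $U$, then
\[
 \dim\cS_\lambda(\Gamma)=P_{\Gamma,w}(\lambda)
 \qquad(\lambda\in\Lambda,\ \reg\lambda\geq c).
\]
\end{theorem}

Every periodic weight on $2\pi\g^*(\Q)$ has the form $\widehat w$. So
\eqref{eq:count} applies to all invariant lattices and congruence
conditions.

\begin{proof}
Suppose first that we are in the setting of Corollary~\ref{cor:exact},
with $\Gamma_1$ neat, and that $w(U)=h(\exp U)$ for nilpotent $U$. An
element of $\Gamma_1$ with elliptic semisimple part has roots of unity as
eigenvalues, by Kronecker's theorem, and so is unipotent. Hence $w$ is a
linearization with $\Sigma=\{1\}$. Choose $\cC'$ to contain $\supp F$, and
integrate the relation $O_1=P_{h,1}+O(|\lambda|^{-\infty})$ against
$F(\lambda/r)\,d\lambda$. Since $\eta=1$ near $0$, the function $\omega$
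has integral one and vanishing higher moments. Taylor's formula gives
\[
 \int F(\lambda/r)\,\omega(\mu-\lambda)\,d\lambda
 =F(\mu/r)+O\bigl((r+|\mu|)^{-\infty}\bigr).
\]
Use Lemma~\ref{lem:height} to sum the errors, and replace $F$ by $Fd$.
This proves \eqref{eq:count} with $P_{\Gamma,w}=P_{h,1}$. The case
$h=\mathbf1_\Gamma$ gives the last assertion.

Two operations reduce the general case to this one. Passing to a subgroup
$\Gamma'$ of finite index multiplies the left side of \eqref{eq:count} by
the index. Replacing $w$ by $w_N=w(\cdot/N)$ replaces $\widehat w$ by
$N^{-\dim\g}\widehat w(N\,\cdot)$. Since $d$ is homogeneous of degree $n$
and $\dim\g=2n+\dim\ft$, the existence of the polynomial is unaffected by
either operation, and
\begin{equation}\label{eq:scaling}
 P_{\Gamma',w_N}(\mu)=[\Gamma:\Gamma']\,N^{-n}P_{\Gamma,w}(N\mu).
\end{equation}
Choose a good $N_0$ such that $\Gamma(N_0)$ fixes $w$. After rescaling, we
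may assume that $w$ is supported in $N_0L$ and periodic modulo $N_1L$,
where $N_0\mid N_1$. For unipotent $u\in\Gamma(N_0)$, the value
$w(\log u)$ depends only on $u$ modulo $N_2=m!\,N_1$. It defines a
function $h$ on $\Gamma(N_0)/\Gamma(N_2)$, which we set equal to zero on
cosets without unipotent elements. By \eqref{eq:log}, $w(U)=h(\exp U)$
for all nilpotent $U$. The first case now applies to $\Gamma(N_2)$, which
is commensurable with $\Gamma$. Uniqueness follows by varying $F$ and $r$.
\end{proof}

\begin{corollary}\label{cor:level}
Let $P=P_{\Gamma(1),\mathbf1_L}$. For every good $N$ and every
$\lambda\in\Lambda$ with $\reg\lambda\geq c$,
\[
 \dim\cS_\lambda(\Gamma(N))=[\Gamma(1):\Gamma(N)]\,N^{-n}P(N\lambda).
\]
For every $F\in C_c^\infty(\cC)$, the same polynomial satisfies
\begin{equation}\label{eq:lattice}
 \sum_{Y\in\Gamma(1)\backslash(L^\perp\cap G\cdot\cC)}
   \frac{F(\mu(Y)/r)}{|\Gamma(1)_Y|}
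 =\covol(L)\int_{\cC}F(\mu/r)\,d(\mu)P(\mu)\,d\mu+O(r^{-\infty}).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:log}, the last assertion of Theorem~\ref{thm:count} applies
to $\Gamma(N)$ with $w=\mathbf1_{NL}$. Now use \eqref{eq:scaling}. Formula
\eqref{eq:lattice} is \eqref{eq:count} for $w=\mathbf1_L$.
\end{proof}

By Savin's limit multiplicity theorem \cite{Savin}, $P$ has degree $n$ and
leading part $\vol(\Gamma(1)\backslash G)\,d(\lambda)$. The homogeneous
part of degree $n-j$ is therefore both the cusp correction of relative
order $N^{-j}$ in the multiplicity, and the secondary term of relative
order $r^{-j}$ in the number of orbits.

\subsection{Binary and quaternary forms}

Let $\GG=\mathrm{Sp}_{2g}$, with standard symplectic matrix $\mathsf J$.
Then $L$ consists of the matrices $\mathsf JB$ with $B$ symmetric and
integral. The formula $Y_A(\mathsf JB)=2\pi\operatorname{tr}(AB)$
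identifies $L^\perp$ with the half-integral symmetric matrices $A$ of size
$2g$. A positive definite $A$ is equivalent under $G$ to
$\operatorname{diag}(a_1,\dots,a_g,a_1,\dots,a_g)$ with
$a_1\geq\dots\geq a_g>0$. If these symplectic eigenvalues are distinct,
then $\mu(Y_A)=4\pi a(A)$, where $a(A)=(a_1,\dots,a_g)$.

Up to complex conjugation, the chamber $\mu_1>\dots>\mu_g>0$ is that of
the holomorphic discrete series. Siegel cusp forms of weight
$(k_1,\dots,k_g)$ correspond to $\lambda_j=k_j-j$. Thus
Corollary~\ref{cor:level} identifies their dimension polynomial with the
density of $\mathrm{Sp}_{2g}(\Z)$-classes of positive quadratic forms in
$2g$ variables.

For $g=1$, the classical dimension formula and \eqref{eq:kappa} give
\[
 P(\mu)=\frac\mu{24}-\frac14,\qquad\covol(L)\,d(\mu)=\frac\mu{(2\pi)^2}.
\]
A form of discriminant $-D$ has $\mu=2\pi\sqrt D$, and the weighted number
of classes is half the Hurwitz class number $H(D)$. Formula
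\eqref{eq:lattice} becomes
\[
 \sum_{D>0}H(D)F(D/r)
 =\int_0^\infty F(D/r)\Bigl(\frac{\pi\sqrt D}{12}-\frac14\Bigr)dD
  +O(r^{-\infty})
\]
for $F\in C_c^\infty(0,\infty)$. This agrees with the known mean value
$\sum_{D\leq x}H(D)=\frac\pi{18}x^{3/2}-\frac14x+o(x)$ \cite{Shintani},
and so gives an independent check of the normalizations.

For $g=2$, Tsushima's formula for vector-valued forms on $\Gamma(N)$
\cite{Tsushima,Wak12} has the shape required by
Corollary~\ref{cor:level}, with
\[
 P(\mu)=(\mu_1-\mu_2)\Bigl(\frac{\mu_1\mu_2(\mu_1+\mu_2)}{34560}
   -\frac{\mu_1+\mu_2}{576}+\frac1{96}\Bigr).
\]
Here \eqref{eq:kappa} gives
$\covol(L)\,d(\mu)=(2\pi)^{-6}\mu_1\mu_2(\mu_1^2-\mu_2^2)$. Substitution
into \eqref{eq:lattice} yields the following.

\begin{corollary}
Let $A$ run over the $\mathrm{Sp}_4(\Z)$-classes of positive definite
half-integral symmetric matrices of size four, and let
$\operatorname{Aut}A$ be the stabilizer of $A$ in $\mathrm{Sp}_4(\Z)$.
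For $F$ smooth and compactly supported in $\mu_1>\mu_2>0$,
\[
 \sum_A\frac{F(4\pi a(A)/r)}{|\operatorname{Aut}A|}
 =\frac1{(2\pi)^6}\int F(\mu/r)\,\mu_1\mu_2(\mu_1^2-\mu_2^2)\,P(\mu)\,
   d\mu_1\,d\mu_2+O(r^{-\infty}).
\]
The right side consists of three terms, proportional to $r^{10}$, $r^8$
and $r^7$.
\end{corollary}

\end{document}
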